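\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}

\title{Which Kovalevskaya tops have \\ a curve of separation?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $so(p,q)$ Kovalevskaya tops of Reyman and Semenov-Tian-Shansky, which describe a $p$-dimensional rigid body in $r\le q$ constant fields. We find their spectral curves and relate the reduced complex invariant manifolds to Prym varieties. We then decide, for all $p,q,r$, whether the Prym variety is isogenous to a product of Jacobians, that is, whether the system has curves of separation of Kovalevskaya's kind.

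For very general values of the fields and the constants of motion this happens exactly when $q=1$, or $r=1$ and $p-q\le1$, or $p+q\le6$. The $p$-dimensional Kovalevskaya gyrostat has such curves if and only if $p\le4$. For $p=4$ we obtain one from the spectral curve in a single step.
\end{abstract}

\section{Introduction}
The Kovalevskaya top is a member of a family of integrable systems constructed in \cite{RS,BRS}; see also \cite{Per}. For integers $p\ge q\ge r\ge1$ one has a $p$-dimensional rigid body with an $SO(q)\times SO(p-q)$-invariant inertia tensor, moving in $r$ constant fields whose centers lie in the distinguished $q$-plane. We call it the top $(p,q,r)$. The classical top is $(3,2,1)$, and $q=1$ gives tops of Lagrange type. For $q=2$ one can add a rotor and obtain a gyrostat.

Kovalevskaya \cite{Kow} linearized her system on the Jacobian of a genus 2 curve. The Lax pair of \cite{BRS} leads to a Prym variety, which is isogenous to that Jacobian \cite{HvM}. Fedorov, Garc\'ia-Naranjo and Naranjo \cite{FGN} showed that her curve is the bigonal dual of the spectral curve. In the same way they found curves of separation for several cases of the gyrostat with $p=3$ and two degrees of freedom. Explicit genus 2 curves for general bielliptic Prym surfaces are given in \cite{EF,RR}, and genus 3 curves for Prym varieties of genus 4 curves in \cite{BS}.

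All these Prym varieties have dimension at most 3, where an isogeny to a product of Jacobians always exists \cite{OU}. For most of the tops $(p,q,r)$ the dimension is larger. Marcucci and Pirola \cite{MP} proved that a very general Prym variety of dimension at least 4 is not isogenous to a Jacobian. Spectral curves, however, are usually far from general, and some of the tops do lead to Jacobians of high genus. To our knowledge it has not been determined which ones.

In the present paper we answer this question for the whole family. Curves of separation exist in three situations:

1) $q=1$; \qquad 2) $r=1$ and $p-q\le1$; \qquad 3) $p+q\le6$,

\noindent and in no others (Theorem \ref{main}). Thus we find the exact range in which the program of \cite{FGN} can be carried out. The existence statements are elementary once the spectral curves are known. The main new part is that the list is complete, for isogenies of any degree.

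The proof rests on the following observation. When a Jacobian degenerates into a product, the off-diagonal block of its period matrix has rank one to leading order \cite{Fay,Yam}. The tops outside the list degenerate to five basic ones. The Prym varieties of these can be made to split with an off-diagonal block of rank two. The use of degenerations to exclude isogenies goes back to \cite{BP,MP}.

Section 2 describes the spectral curves and the invariant manifolds, Section 3 contains the algebraic geometric tools, and Section 4 gives the classification.

\section{Equations of motion, spectral curves, and invariant manifolds}
We work over $\mathbb C$. \emph{General} means outside a proper subvariety, and \emph{very general} means outside a countable union of them. The sign $\sim$ denotes isogeny. Throughout, $p\ge3$ and
$$
N=p+q,\quad n=\lfloor N/2\rfloor,\quad b=n-q,\quad q+r=2k+e,\quad e\in\{0,1\}.
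$$

Let $l\in so(p)$ be the angular momentum and $F$ a $p\times q$ matrix of rank $r$, whose columns are the fields in the body frame. Put $E=(I_q\;0)^T$, $l_{11}=E^TlE$ and $m=\gamma J-l_{11}$. Here $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and the gyrostatic term $\gamma J$ is present only for $q=2$. The equations of motion \cite{RS,BRS} are
\begin{equation}\label{motion}
\dot l=[l,\omega]+FE^T-EF^T,\qquad \dot F=-\omega F,\qquad \omega=l-EmE^T .
\end{equation}
They have the Lax form
$$
\dot L=\left[L,\begin{pmatrix}\omega&\la E\\ \la E^T&0\end{pmatrix}\right],\qquad
L=\begin{pmatrix} l&\la E+\la^{-1}F\\ \la E^T+\la^{-1}F^T& m\end{pmatrix}\in so(p,q).
$$

Denote by $\mathcal M$ the variety of pairs $(l,F)$. The group $\mathfrak G=SO(q)\times SO(p-q)$ acts on it by conjugating $L$, and
\begin{equation}\label{dimM}
\dim\mathcal M-\dim\mathfrak G=q(p-q)+r(p+q-r).
\end{equation}
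It brings a general $F$ to a matrix with $r$ orthogonal columns followed by zeros. Up to a finite group, what then remains of $\mathfrak G$ is the group $SO(q-r)\times SO(p-q)$ of rotational symmetries of the body. We therefore define the \emph{reduced invariant manifolds} as the components of the isospectral sets in $\mathcal M$, taken modulo $\mathfrak G$.

\paragraph{The spectral curves.}
The matrix $I_{p,q}=\mathrm{diag}(I_p,-I_q)$ conjugates $L(\la)$ to $L(-\la)$. Hence
$$
\det(\mu-L)=\mu^{N-2n}\,\Phi(z,u),\qquad z=\la^2,\quad u=\mu^2 .
$$
Let $X$ be the smooth complete curve defined by $\Phi=0$. Let $C\to X$ be the double covering $\mu^2=u$, and put $P=\Prym(C/X)$. We shall also use
$$
s=u-z,\qquad \Psi=z^r\Phi .
$$

First let $\gamma=0$. Let $V$ be the space of Laurent polynomials $\Phi=\sum c_{ji}z^ju^i$ such that
\begin{equation}\label{V}
-r\le j\le q,\qquad i+|j|\le n,\qquad \Phi(z,z+s)=O(z^b)\ \text{ as } z\to\infty .
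\end{equation}
Let $\mathcal B\subset V$ be defined by $c_{0n}=1$ and, when $N$ is even, by the further condition
\begin{equation}\label{pf}
\Psi(z,0)=z^e\pi(z)^2,\qquad \deg\pi\le k .
\end{equation}

Every spectral polynomial lies in $\mathcal B$. Indeed, the coefficients of $\la$ and $\la^{-1}$ in $L$ have ranks $2q$ and $2r$, which together with homogeneity gives the first two conditions in \eqref{V}. The compression of $\mathrm{diag}(l,m)$ to the $(\pm1)$-eigenspaces of the coefficient of $\la$ is $(l_{11}+m)/2=0$. So, as $z\to\infty$, there are $q$ roots $u=z+O(1)$ and $b$ bounded roots, which gives the third condition. Finally, \eqref{pf} holds because the Pfaffian of $I_{p,q}L$ is $\la^q$ times a polynomial in $1/z$.

Set
\begin{equation}\label{dg}
\begin{aligned}
d&=qb+qr+br+n-\tbinom r2-\begin{cases}0,& N\text{ odd},\\ k+e,& N\text{ even},\end{cases}\\
g&=qb+qr+br-b-\tbinom r2-\begin{cases}0,& N\text{ odd},\\ k,& N\text{ even}.\end{cases}
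\end{aligned}
\end{equation}
In both cases $d+g$ equals \eqref{dimM}.

Blow up the plane $\mathbb P^2$ with affine coordinates $z,u$ at the points at infinity $o_s,o_u,o_z$ of the lines $s=\mathrm{const}$, $u=\mathrm{const}$, $z=\mathrm{const}$. Then blow up the direction of $z=0$ at $o_z$, and call the resulting surface $\Sigma$. Let $\Lambda_s,\Lambda_u,\Lambda_0$ be the classes of the proper transforms of $s=\mathrm{const}$, $u=\mathrm{const}$, $z=0$. Conditions \eqref{V} say that $\Psi$ has degree at most $n+r$ and multiplicities at least $q,b,r,r$ at the four centers. Thus
$$
V=H^0(\Sigma,\mathcal X),\qquad \mathcal X=q\Lambda_s+b\Lambda_u+r\Lambda_0 .
$$

\begin{proposition}\label{curves} Let $\gamma=0$.

1) The variety $\mathcal B$ is irreducible of dimension $d$. Its general member is a smooth connected curve $X\subset\Sigma$, transversal to any given line other than $u=0$ and avoiding any given point off that line. The function $u$ has $q+r$ simple poles on $X$. It has $q+r$ simple zeros for odd $N$, and $k$ double and $e$ simple zeros for even $N$. Moreover, $\dim P=g$.

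2) The map $\mathcal M\to\mathcal B$ is dominant.
\end{proposition}

\begin{proof}
1) The three classes meet pairwise once, $\Lambda_s^2=\Lambda_u^2=0$, $\Lambda_0^2=-1$, and $-K_\Sigma=\Lambda_s+\Lambda_u+\Lambda_0$. The systems $|\Lambda_s|$, $|\Lambda_u|$, $|\Lambda_s+\Lambda_0|$ are free of base points. So $|\mathcal X|$ is free and big. By Kawamata--Viehweg vanishing, $\mathcal X$ and $\mathcal X-\Lambda_u$ have no higher cohomology. Riemann--Roch and adjunction give
$$
\dim|\mathcal X|=qb+qr+br+n-\tbinom r2,\qquad p_a(\mathcal X)=qb+qr+br-n-r+1-\tbinom r2 .
$$
The restriction of $V$ to the line $u=0$ is surjective. Hence \eqref{pf} is an irreducible condition of codimension $k+e$.

Let $\mathcal E_s,\mathcal E_u,\mathcal E'$ be the exceptional curves over $o_s$, $o_u$ and the last center. Let $R_1,R_2$ be the proper transforms of the line at infinity and of the curve over $o_z$. The polar divisor of $u$ is $R_1+R_2+\mathcal E_s+\mathcal E'$, and $c_{0n}\ne0$ means that $X$ misses $R_1\cup R_2$. For odd $N$ the assertions on $X$ now follow from Bertini's theorem.

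For even $N$, fix a general $\pi$. The corresponding members of $\mathcal B$ differ by elements of $uH^0(\mathcal X-\Lambda_u)$. If $b\ge1$, the system $|\mathcal X-\Lambda_u|$ is free. If $b=0$, then
$$
\mathcal X-\Lambda_u=(q-2)\Lambda_s+(r-1)\Lambda_0+2R_1+R_2+3\mathcal E_u .
$$
So its base locus lies in $R_1\cup R_2\cup\mathcal E_u$, together with $\Lambda_0$ if $r=q$. These curves have zero intersection with $\mathcal X$ and are disjoint from $X$. Therefore the only base points of our family are the zeros of $\Psi(z,0)$, and there $\partial_u\Psi$ takes general values. Bertini's theorem applies again. Counting the branch points of $C\to X$ gives $\dim P=g$.

2) We find $d$ algebraically independent coefficients, allowing $r=0$ and all $p\ge q$ in the induction. We use two facts. The number of independent functions cannot increase when we rescale them and pass to a limit. Also, for a diagonalizable symmetric matrix $S$,
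$$
\det(s-S+\xi\xi^T)=\det(s-S)\bigl(1+\xi^T(s-S)^{-1}\xi\bigr).
$$
So a general perturbation of rank one moves one copy of each eigenvalue to a general position and keeps the other copies.

Let $r=0$ and write $l$ in blocks of sizes $q$, $p-q$. Taking Schur complements,
$$
\det(\mu-L)=\det(\mu-l_{22})\det\bigl(s-l_{11}^2+(\mu+l_{11})\,l_{12}(\mu-l_{22})^{-1}l_{12}^T\bigr).
$$
In the variables $s,u$, the coefficient of $u^b$ in $\Phi$ is $\chi=\det(s-l_{11}^2+l_{12}l_{12}^T)$. For $b=0$ we have $\Phi=\chi$. This has $\lfloor q/2\rfloor$ independent coefficients if $p=q$, and $q$ if $p=q+1$, as required.

To pass from $p-2$ to $p$, add a block $\nu J$ to $l_{22}$ and two columns to $l_{12}$. As $\nu\to\infty$, the terms of $\Phi$ of degree less than $b$ in $u$ are asymptotic to $\nu^2\Phi'$, where $\Phi'$ belongs to the smaller top. The two columns make $\chi$ general, since the old symmetric matrix has eigenvalues of multiplicity at most two. Together with $\nu$ we gain $q+1$ independent coefficients, which is the increment of $d$.

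To pass from $r-1$ to $r$, take $F=(F_1,\dots,F_{r-1},\ep\xi,0,\dots,0)$ and let $\ep\to0$. The coefficients of $z^j$, $j>-r$, tend to those of the smaller top. The coefficient of $z^{-r}$ in $\det(\mu-L)$ is
$$
\pm\ep^2\,\mathrm{Gram}(F_1,\dots,F_{r-1},\xi)\,\det(\mu-l^\circ)\det(\mu-m^\circ).
$$
Here $l^\circ$ is the compression of $l$ to the orthogonal complement of the fields, and $m^\circ$ is the compression of $m$ to the last $q-r$ coordinates.

If $Y$ is skew-symmetric with simple spectrum and $v$ is a unit vector, the compression of $Y$ to $v^\perp$ has characteristic polynomial $\det(\mu-Y)\,v^T(\mu-Y)^{-1}v$. For general $v$ this is a general monic polynomial of its parity. The subgroup $SO(q-r+1)\subset\mathfrak G$ preserves the smaller top and its spectral polynomial, and makes $\det(\mu-m^\circ)$ general. The vector $\xi$ then makes $\det(\mu-l^\circ)$ and the Gram determinant general. We gain $1+\lfloor\frac{p-r}2\rfloor+\lfloor\frac{q-r}2\rfloor$ independent coefficients, which again is the increment of $d$.
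\end{proof}

\paragraph{The gyrostat.}
Let $q=2$, take a general $(l,F)$ and a small $\gamma$. Only the last condition in \eqref{V} changes. The two unbounded roots satisfy
$$
(u_+-u_-)^2=-4\gamma^2z+c+O(1/z),\qquad c\neq0 .
$$
So, if $o_s$ is not blown up, the curve has a node there for $\gamma=0$, and the node is smoothed for $\gamma\ne0$. The genus of $X$ rises by one and two simple poles of $u$ are replaced by a double pole. Hence $\dim P=g$ again. By semicontinuity there are at least $d$ independent integrals. The scaling $(l,F,\gamma,\la)\mapsto(al,a^2F,a\gamma,a\la)$ extends both statements to every $\gamma\ne0$.

The next statement is the counterpart, up to a finite covering, of Theorems 2.1 and 2.2 of \cite{FGN}.

\begin{theorem}\label{tori}
A general reduced invariant manifold of the top $(p,q,r)$, or of the gyrostat, has a dense open subset which is a finite unramified covering of an open subset of $P$. The Lax flows, including \eqref{motion}, become linear on $P$ and span its tangent space.
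\end{theorem}

\begin{proof}
Conjugation by $\mathrm{diag}(I_p,\la I_q)$ makes $L$ a function of $z$, so its eigenvectors define a line bundle on $C$. Let $h$ be a function on $C$ that is odd in $\mu$ and regular for $z\ne0,\infty$. It is a combination of $\mu$ and, for even $N$, of $\pi(z)/\mu$, with coefficients in $\mathbb C[z^{\pm1},u]$. Substituting $L$ for $\mu$ gives a Laurent polynomial $M(\la)$ with the symmetries of $L$; here we use that $\mathrm{Pf}\cdot L^{-1}$ is polynomial in the entries of $L$.

Split $M=M_++M_-$ into nonnegative and negative powers of $\la$, and consider
$$
\dot L=[L,M_+]=-[L,M_-].
$$
The first expression shows that the rank of $F$ is preserved. The second shows that $E$ and $m+l_{11}$ are preserved. So this is an isospectral flow on $\mathcal M$. For $h=\mu$ it is \eqref{motion} modulo $\mathfrak G$.

By the standard linearization theorem \cite{Gr,RS94}, the eigenvector bundle moves linearly. Up to sign, its velocity is the class in $H^1(C,\mathcal O)$ of the cocycle $h$ for the covering $\{z\ne0\}$, $\{z\ne\infty\}$. These classes fill the odd part of $H^1(C,\mathcal O)$, which is the tangent space of $P$.

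The eigenvector map is $\mathfrak G$-invariant. The stabilizer of $L$ is finite, since it acts by a single scalar $\pm1$ on all eigenlines over the connected curve $C$. A general isospectral set has dimension at most $\dim\mathcal M-d=\dim\mathfrak G+g$. Its tangent space is therefore spanned by the orbit of $\mathfrak G$ and the above flows. So the eigenvector map induces a generically \'etale map of the quotient to a translate of $P$.
\end{proof}

\paragraph{Curves of separation.}
Call an Abelian variety \emph{of Jacobi type} if it is isogenous to a product $\prod\Jac(\Gamma_i)$. Following \cite{FGN}, we call the $\Gamma_i$ \emph{curves of separation} if $P\sim\prod\Jac(\Gamma_i)$.

This condition is necessary for a solution by Jacobi inversion. Suppose that an algebraic, possibly multivalued, change of variables turns the commuting flows into linear flows on $\prod\Jac(\Gamma_i)$, with $\sum\mathrm{genus}(\Gamma_i)=g$. Its graph gives a subvariety of $P\times\prod\Jac(\Gamma_i)$ which is locally linear and generically finite over both factors. This is a translate of an Abelian subvariety, and so it defines an isogeny.

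\section{Prym varieties, isogenous Jacobians, and their degenerations}
We start with two classical transformations: the bigonal construction \cite{Pan}, which is the one used in \cite{FGN}, and the trigonal construction \cite{Rec}. Below, $C$ is irreducible and $P$ is its Prym variety for $\mu\mapsto-\mu$.

\begin{lemma}\label{res}
1) Let $C$ be $\alpha\mu^4+\beta\mu^2+\varrho\pi^2=0$, with coefficients in $\mathbb C[s]$. Then $P\sim\Prym(K/Y)$, where
$$
Y:\ y^2=\alpha\varrho,\qquad K:\ w^2=\varrho\,(2\pi y-\beta).
$$
2) Let $C$ be $\mu^6+\phi_1\mu^4+\phi_2\mu^2-\varpi^2=0$, with coefficients in $\mathbb C(z)$. Then $P\sim\Jac(\Gamma)$, where
\begin{equation}\label{quartic}
\Gamma:\ (x^2+\phi_1)^2-8\varpi x-4\phi_2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pm\mu_i$ be the roots. The curve $K$ is generated by $\mu_1+\mu_2$. The curve $\Gamma$ is generated by $x=\mu_1+\mu_2+\mu_3$, where $\mu_1\mu_2\mu_3=\varpi$. Consider the permutation representations of the Galois group on the fibers over the line. The odd parts for $C$ and $K$, and the complement of the constants for $\Gamma$, are all the standard representation by signed permutations of the $\mu_i$. Isomorphic rational subrepresentations define isogenous subvarieties of the Jacobians (cf.\ \cite{Don}).
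\end{proof}

\begin{lemma}\label{spec}
Suppose that an algebraic family of Abelian varieties over an irreducible base is given. Either its very general member is not of Jacobi type, or all members are. In the latter case, along any algebraic arc and after a finite base change, the family is isogenous to the Jacobians of a family of stable curves. The Abelian part of any semi-Abelian limit is then of Jacobi type.
\end{lemma}

\begin{proof}
Triples consisting of a member, a curve of compact type and an isogeny form countably many algebraic families. If none dominates the base, we have the first alternative. If one does, we can lift any arc meeting a dense open set, after a finite base change. Apply stable reduction. The isogeny extends to the semi-Abelian limits, and the Abelian part of a generalized Jacobian is a product of Jacobians. Arcs through a given point show that every member is of Jacobi type, and then the argument applies to every arc.
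\end{proof}

\paragraph{Products that are not Jacobians of smooth curves.}
Since the isogenies are arbitrary, we must rule out that a product is isogenous to the Jacobian of a smooth curve.

\begin{lemma}\label{prod}
1) Let $A_1$ be a fixed simple Abelian surface. Let $A_2$ be very general in a family of Abelian surfaces with three moduli, or of Abelian threefolds with five moduli. Then $A_1\times A_2$ is not isogenous to the Jacobian of a smooth curve.

2) Let $A_3$ be a fixed elliptic curve and $(A_1,A_2)$ a very general pair of genus 2 Jacobians. Then $A_1\times A_2\times A_3$ is not isogenous to the Jacobian of a smooth curve, and $A_1\times A_3$ is not isogenous to that of a smooth hyperelliptic curve.
\end{lemma}

\begin{proof}
Consider a family of smooth curves $D$ with nonconstant maps to $A_1$. If the maps are birational onto their images, with ramification divisor $Z$, the images move in dimension at most $h^0(K_D-Z)$. This is the Arbarello--Cornalba bound; see \cite[Section 2]{DS}. Translations account for two parameters, so $D$ has at most $h^0(K_D-Z)-2$ moduli. Otherwise $D$ covers a curve of genus at least 2 to which this bound applies, and we add the number of branch points. We obtain:
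\begin{itemize}
\item in genus 4 there are at most two moduli;
\item in genus 5 there are at most four moduli, and if there are three or more, the general map is an immersion or factors through a double covering of a genus 2 curve.
\end{itemize}
By countability this proves 1).

For 2), suppose there is a six-dimensional family of genus 5 curves with $\Jac(D)\sim A_1\times A_2\times A_3$. Write $H^0(K_D)=\Omega_1\oplus\Omega_2\oplus\Omega_3$ accordingly. The Kodaira--Spencer classes of the deformations that fix $A_1$ fill $\Sym^2\Omega_2^*$, and they annihilate all quadrics through the canonical image of $D$. So these quadrics contain the line $\Omega_1=\Omega_3=0$.

The quadrics cut out the canonical image unless $D$ is trigonal, in which case they cut out a cubic scroll \cite[Ch.~III]{ACGH}. Thus $D$ is trigonal and the line is a ruling or the directrix. Both meet $D$, so $D\to A_1$ is not an immersion. Hence $D$ has an involution acting by $+1$ on $\Omega_1$ and by $-1$ on $\Omega_2\oplus\Omega_3$. By symmetry there is another one for $\Omega_2$. They generate a group $(\mathbb Z/2)^2$ with rational quotient and eight branch points. This leaves five moduli, a contradiction.

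Finally, let a hyperelliptic curve of genus 3 cover an elliptic curve isogenous to $A_3$. After a translation the four branch points, counted with multiplicity, are symmetric under $-1$. So such curves have at most two moduli, whereas $A_1$ has three.
\end{proof}

\paragraph{The off-diagonal block.}
Let $P_t$ be a family of Abelian varieties over a disc in an algebraic curve, and $\Omega=H^{1,0}(P_0)$. Then $H^{1,0}(P_t)$ is the graph of a map $\tau(t):\Omega\to\overline\Omega$, holomorphic in $t$, with $\tau(0)=0$. If $P_0\sim\prod A_i$, we have blocks $\tau_{ij}:\Omega_i\to\overline\Omega_j$. They do not change under isogenies of the family.

We recall their expansions for Jacobians \cite{Fay,Yam,HN}. Let pointed curves $D',D''$ be glued by $xy=\delta$, in local coordinates at the marked points. A differential $(a_0+a_1x+\cdots)dx$ on $D'$ acquires on $D''$ the principal part $-(a_0\delta y^{-2}+a_1\delta^2y^{-3}+\cdots)dy$. Each further passage through the neck costs a factor $\delta$. Paired with a differential $(b_0+b_1y+\cdots)dy$, the block from $D'$ to $D''$ is therefore, up to a constant factor,
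\begin{equation}\label{plumb}
\delta\,a_0b_0+\tfrac12\delta^2a_1b_1+O(\delta^3).
\end{equation}
The diagonal block of $D'$ changes by $O(\delta^2)$.

For any curve of compact type, the block between two components of positive genus is divisible by the product of the parameters $\delta$ along the path that joins them. If the components are adjacent, or joined through a rational component, the quotient at the central point is a nonzero map of rank one.

\begin{proposition}\label{crit}
Let $P_0\sim A_1\times A_2\times A_3$, where $A_1$ is a simple surface, $A_2$ is simple of dimension 2 or 3 and not isogenous to $A_1$, and $A_3$ is zero or an elliptic curve. Assume:

(a) neither $A_1\times A_2$ nor $P_0$ is isogenous to the Jacobian of a smooth curve, and, if $A_3\ne0$, then $A_1\times A_3$ is not isogenous to that of a smooth hyperelliptic curve;

(b) $\tau_{12}=t^2\theta+o(t^2)$ with $\theta$ of rank 2, and $\tau_{11},\tau_{13},\tau_{31},\tau_{33}$ are $O(t^2)$.

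\noindent Then the $P_t$ are not all of Jacobi type.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{spec} gives stable curves $D_t$, holomorphic in some root of $t$, with $\Jac(D_t)\sim P_t$. The curve $D_0$ is of compact type. By (a), the factors $A_1$ and $A_2$ belong to different components $D'$ and $D''$.

Suppose that $\Jac(D')\sim A_1$. If no component of positive genus lies between $D'$ and $D''$, the block between them either vanishes or has a leading coefficient of rank one. This contradicts (b). Otherwise $D_0$ is a chain with an elliptic curve in the middle, and $\tau_{12}=o(\tau_{13})=o(t^2)$. This is again a contradiction.

It remains to treat $D_0=D'\cup D''$ with $\Jac(D')\sim A_1\times A_3$. By (a), $D'$ is not hyperelliptic. Since $\tau=O(t)$, formula \eqref{plumb} gives $\delta=O(t)$. Let $D'_t$ be the deformation of $D'$ used in the gluing. By (b) its periods differ from those of $D'$ by $O(t^2)$. By the infinitesimal Torelli theorem, $D'_t$ differs from $D'$ by $O(t^2)$.

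Let $c=c(t)\to0$ be the coordinate of the marked point, and let $a(c)\in\Omega_1^*$ be evaluation at the point $c$ of $D'$. By \eqref{plumb},
$$
\tau_{12}=\delta\,a(c)\otimes b_0+\tfrac12\delta^2\,a'(c)\otimes b_1+O(t^3),
$$
where $b_0$ has a nonzero limit. If $a(0)\ne0$, then $\tau_{12}=\delta\,a(0)\otimes b_0+o(\delta)+O(t^3)$, so $\theta$ has rank at most one. If $a(0)=0$, then $a'(0)\ne0$, because the canonical map of $D'$ is an immersion. In that case
$$
\tau_{12}=a'(0)\otimes\bigl(\delta c\,b_0+\tfrac12\delta^2b_1\bigr)+o(|\delta c|+|t|^2).
$$
This forces $\delta c=O(t^2)$, and once more $\theta$ has rank at most one.
\end{proof}

\section{Curves of separation for the tops in arbitrary dimension}

\begin{theorem}\label{main}
Let $p\ge q\ge r\ge1$ and $p\ge3$. For very general $(l,F)$, the Prym variety of the top $(p,q,r)$ is isogenous to a product of Jacobians if and only if
$$
q=1,\qquad\text{or}\qquad r=1\ \text{ and }\ p-q\le1,\qquad\text{or}\qquad p+q\le6 .
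$$
For the gyrostat ($q=2$, any $\gamma$, one or two fields) this holds if and only if $p\le4$.
\end{theorem}

By Lemma \ref{spec}, the positive statements hold whenever the spectral curve is nondegenerate in the sense of Section 2. The negative ones hold, in particular, for almost all real fields and initial data.

\subsection{The systems that have a curve of separation}

\paragraph{The case $q=1$.}
Here $\Phi=a_1(u)z+a_0(u)+a_{-1}(u)/z$. So $C$ is a $(\mathbb Z/2)^2$-covering of the $u$-line. Its intermediate quotients are $X$, the $\mu$-line, and $w^2=u\,(a_0^2-4a_1a_{-1})$. The last one is a curve of separation.

\paragraph{The case $r=1$, $p-q\le1$.}
For $b=0$, conditions \eqref{V} read
\begin{equation}\label{b0}
\Phi=\psi_0(s)+\psi_1(s)z^{-1}+\dots+\psi_r(s)z^{-r},\qquad \deg\psi_j\le q-j .
\end{equation}
If $r=1$, then $X$ is rational and $P$ is the Jacobian of
$$
w^2=\psi_0\,(s\psi_0-\psi_1).
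$$
For $(3,2,1)$ the right side has the form $\psi_0\cdot(s\psi_0+s-I_1)$ of Kovalevskaya's quintic, as written in \cite{FGN}.

\paragraph{The case $p+q\le6$.}
Let $q\ge2$. If $p=3$, then $g\le3$ by \eqref{dg}. So $P$ is isogenous to a principally polarized variety, which is a product of Jacobians \cite{OU}.

If $(p,q)=(4,2)$, then for any $\gamma$ we have $\Phi=u^3+\phi_1u^2+\phi_2u-\varpi^2$, where $\varpi\in\mathbb C[z^{\pm1}]$ is a constant multiple of the Pfaffian. By Lemma \ref{res}, \emph{the curve \eqref{quartic} is a curve of separation for the four-dimensional gyrostat.} Its genus is 3 for one field and 4 for two fields. Up to rescaling, it is the spectral curve in a half-spin representation.

\subsection{Five basic tops without a curve of separation}

\begin{proposition}\label{five}
The very general Prym variety is not of Jacobi type for the tops
$$
(5,2,1),\quad(6,2,1),\quad(4,4,2),\quad(5,3,1),\quad(4,3,2).
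$$
\end{proposition}

By \eqref{dg} these have $g=4,5,4,4,5$. By Proposition \ref{curves} we may work in $\mathcal B$. By Lemma \ref{spec} it suffices to find an arc satisfying the hypotheses of Proposition \ref{crit}.

Each arc below has a parameter $\ep=t^4$, and its other coefficients are very general. In two or three regions the curve converges to curves $C_i$, punctured at fixed points of the involution. Let $A_i$ be the Prym variety of $C_i$. In every case $\sum\dim A_i=g$.

The anti-invariant cycles of the $C_i$ can be drawn away from the punctures, so they persist for small $t$. Their intersection form is nondegenerate. Hence they give a basis of $H_1(P_t,\mathbb Q)$ which is single-valued in $t$, and the family extends with $P_0\sim\prod A_i$. The blocks of $\tau$ are then read off from the expansions of holomorphic differentials in each region. The class modulo $\Omega_i$ of a differential $\eta$ of the second kind is given by the functional $\omega\mapsto\sum\operatorname{Res}(\omega\int\eta)$ on $\Omega_i$.

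We also need the form of $\mathcal B$ for $r=1$. By \eqref{V}, $\Psi$ is then a polynomial of bidegree $(q+1,b+1)$ in $(s,u)$ whose zero curve has a branch $s=u+O(1/u)$ at $(\infty,\infty)$. A general curve of this bidegree through $(\infty,\infty)$ has a branch $s=c_1u+c_0+O(1/u)$. Rescaling $u$ and shifting $s$ by $c_0$ brings it to the required form. For even $N$, condition \eqref{pf} says that $\Psi|_{u=0}$ is $(s-c_0)^e$ times a square.

\paragraph{The tops $(5,2,1)$ and $(6,2,1)$.}
Here $b=1$ and $b=2$. Take
$$
\Psi=\ep\,\alpha_{b+1}u^{b+1}+\Psi_0,\qquad \Psi_0=\alpha_bu^b+\dots+\alpha_0,
$$
where $\alpha_{b+1}(s)$ is a monic quadratic, the other $\alpha_i(s)$ are cubics, and $\alpha_b$ is monic. For $b=2$ we take $\alpha_0=(s-c_0)\pi^2$ with $\pi$ linear. Up to $O(\ep)$, the constant $c_0$ is the sum of the roots of $\alpha_2$ minus the sum of the roots of $\alpha_3$.

In the first region $\ep u\to-\alpha_b/\alpha_{b+1}$, and the limit is the genus 2 curve $C_1:y^2=-\alpha_b\alpha_{b+1}$. In the second region $u$ is bounded, and the limit is $C_2:\Psi_0(s,\mu^2)=0$. The surface $A_1$ is very general. Fix $\alpha_b$ and $\alpha_{b+1}$.

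For $b=1$, $C_2$ is the curve $y^2=-\alpha_0\alpha_1$, which has three moduli. For $b=2$, Lemma \ref{res} makes $A_2$ isogenous to the Prym variety of
$$
w^2=(s-c_0)(2\pi y-\alpha_1)\qquad\text{over}\qquad Y:\ y^2=(s-c_0)\alpha_2 .
$$
The six branch points move in a complete linear system. So this is a general such covering of the very general elliptic curve $Y$. The Prym map for double coverings of elliptic curves with six branch points is injective \cite{Ik}, and its source and target both have dimension 6. Hence $A_2$ is simple, and it has five moduli for fixed $Y$. In both cases Lemma \ref{prod} gives (a).

For a linear polynomial $h(s)$, put $\omega_h=t^2h\,\mu^{2b-1}ds/\partial_u\Psi$. This is $\mu$ times a holomorphic differential on $X$, so it is holomorphic on $C$. In the first region $\partial_u\Psi=\ep\alpha_{b+1}u^b(1+O(\ep))$, and $\omega_h\to h\,ds/y$. In the second region
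$$
\omega_h=t^2\eta_h+o(t^2),\qquad \eta_h=h\,\mu^{2b-1}ds/\partial_u\Psi_0 .
$$
The poles of $\eta_h$ lie at $\mu=\infty$, over the roots $a$ of $\alpha_b$. Since $ds/\partial_u\Psi_0=-du/\partial_s\Psi_0$, the leading term there is $-2h(a)\,d\mu/\alpha_b'(a)$. For linear $\tilde h$, the differential $\eta_{\tilde h}/\mu^2$ is holomorphic on $C_2$. Its pairing with $\eta_h$ is a nonzero multiple of
$$
\sum_{\alpha_b(a)=0}\frac{h(a)\tilde h(a)}{\alpha_b'(a)^2}.
$$
By the Cauchy--Binet formula this form has determinant $3/\mathrm{disc}(\alpha_b)\ne0$. So $\theta$ has rank 2. As $\tau$ depends only on $t^2$, (b) holds.

\paragraph{The top $(4,4,2)$.}
By \eqref{b0} and \eqref{pf},
$$
\Psi=\psi_0u^2+\beta u+\pi^2,\qquad \beta=\psi_1-2s\psi_0,\qquad \pi^2=s^2\psi_0-s\psi_1+\psi_2,
$$
with $\pi(s)$ a monic cubic. By Lemma \ref{res}, $P$ is isogenous to the Prym variety of $w^2=f:=2\pi y-\beta$ over the elliptic curve $Y:y^2=\psi_0$. Let $\infty_\pm\in Y$ be the points where $y/s^2\to\pm1$. The norm of $f$ is $\psi_1^2-4\psi_0\psi_2$, of degree 6. So $f$ has polar divisor $5\infty_++\infty_-$.

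Conversely, any $f$ with this polar divisor arises. Write $f=2\pi y-\beta$ and rescale it so that $\pi$ is monic. Shift $s$ so that $\pi-sy=O(s)$ at $\infty_+$. The simple pole at $\infty_-$ means that $\beta=-2\pi y+O(s)$ at $\infty_+$. Then $\psi_1=2y(sy-\pi)+O(s)$ and $\psi_2=(\pi-sy)^2+O(s^2)$ have degrees at most 3 and 2, as required.

Choose a monic quadratic $\kappa$ and cubics $c_1,c_2$. Write $c_2=2\kappa\chi-c_1\rho$ with $\deg\rho\le1$ and $\deg\chi\le2$; then $\rho$ is prime to $\kappa$. Take
$$
y^2=\kappa^2+\ep\rho,\qquad v=y+\kappa,\qquad f=c_1v+\ep\chi .
$$
From $v=\ep\rho/(y-\kappa)$ we see that $v$ vanishes at $\infty_-$ and that $f$ has the required poles.

In the region $y\to\kappa$ we have $f\to2c_1\kappa$. In the region $y\to-\kappa$ we have $f/\ep\to c_2/(2\kappa)$. The limit curves $C_i:y_i^2=2c_i\kappa$ form a very general pair of genus 2 curves, so Lemma \ref{prod} gives (a).

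For linear $h$, the differential $hv\,ds/(yw)$ is holomorphic. It tends to $2h\,ds/y_1$ in the first region, and in the second it equals
$$
t^2\,\frac{h\rho\,ds}{\kappa\,y_2}+o(t^2).
$$
The leading term has poles of order at most two over the two roots $a$ of $\kappa$, and no others. Its pairing with $\tilde h\,ds/y_2$ is $\sum_a\nu_a\,h(a)\tilde h(a)$, with both $\nu_a\ne0$. This form is nondegenerate, so (b) holds.

\paragraph{The top $(5,3,1)$.}
Here $\Psi=\alpha u^2+\beta u+\pi^2$, with general $\alpha,\beta,\pi$ of degrees $3,4,2$. Lemma \ref{res} leads to $w^2=2\pi y-\beta$ over $y^2=\alpha$. The right side is a general function with a pole of order 8 at the origin of this elliptic curve. So we obtain a general member of the irreducible family of double coverings of elliptic curves with eight branch points. That family contains the coverings just constructed for $(4,4,2)$, and Lemma \ref{spec} gives the claim. This case can also be deduced from \cite{MP}.

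\paragraph{The top $(4,3,2)$.}
By \eqref{b0} we may take
$$
\Psi=\ep\psi_0z^2+\psi_1z+\psi_2,
$$
with $\psi_0,\psi_1$ monic of degrees $3,2$ and $\psi_2$ linear. The curve $X$ is elliptic. Put $\omega_0=ds/(\mu\,\partial_z\Psi)$, the derivative being taken at fixed $s$. Then $f\omega_0$ is holomorphic on $C$ for every $f$ in the span of $1,s,z,sz,s^2z$, because these functions have at most simple poles at the poles of $u$. The span contains
$$
f_0=-\ep(\psi_1z+\psi_2)=\ep^2\psi_0z^2 .
$$

There are three regions. In the first two, $s$ is bounded and $z\to-\psi_2/\psi_1$ or $\ep z\to-\psi_1/\psi_0$. The third lies on the same sheet as the second, with $s=x/t^2$ and $t^2z\to-1/x$. Substituting in $\mu^2=s+z$ gives:
$$
\begin{array}{c|c|c|c}
i& C_i&\omega_0&f_0\\ \hline
1& y^2=\psi_1(s\psi_1-\psi_2)& \dfrac{ds}{y}\,(1+O(t^4))& O(t^8)\\[2mm]
2& y^2=-\psi_0\psi_1& -t^2\dfrac{\psi_0\,ds}{\psi_1y}\,(1+O(t^4))& \psi_1^2/\psi_0+O(t^4)\\[2mm]
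3& y^2=x^3-x& -t^3\dfrac{dx}{xy}\,(1+O(t^2))& s+O(1)
\end{array}
$$
After a shift of $s$, any monic cubic has the form $s\psi_1-\psi_2$. So $(A_1,A_2)$ is a very general pair of genus 2 Jacobians, while $A_3$ is fixed. Lemma \ref{prod} gives (a).

Let $h$ be linear with slope $h'$. In the three regions, $(h-h'f_0)\,\omega_0$ equals
$$
\frac{h\,ds}{y}+O(t^4),\qquad -t^2\,\frac{(h\psi_0-h'\psi_1^2)\,ds}{\psi_1y}+O(t^6),\qquad O(t^3).
$$
The numerator in the middle has degree at most 3. So the poles of that term lie over the two roots $a$ of $\psi_1$, with coefficients proportional to $h(a)\psi_0(a)$. As in the case $(4,4,2)$, it defines a map $\theta$ of rank 2. Since $\tau=O(t)$, we get $\tau_{12}=t^2\theta+O(t^3)$ and $\tau_{11},\tau_{13}=O(t^3)$.

Next, $t^{-1}f_0\,\omega_0$ equals $O(t^7)$, $O(t)$ and $-dx/y+O(t^2)$ in the three regions. Hence $\tau_{31},\tau_{33}=O(t^2)$. This is (b), and Proposition \ref{five} is proved. \qed

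\subsection{The general case}

\begin{lemma}\label{down}
If the very general Prym variety of the top $(p,q,r)$ is of Jacobi type, so are those of
$$
(p-2,q,r)\ \text{ if } b\ge1,\qquad (p-1,q-1,r)\ \text{ if } r<q,\qquad (p,q,r-1)\ \text{ if } r\ge2,
$$
whenever the new body has dimension at least 3. Likewise, the property for a gyrostat with $\gamma\ne0$ implies it for $\gamma=0$.
\end{lemma}

\begin{proof}
Let $\Psi'$ be a general polynomial of the smaller top, with curve $X'$. In the three cases the set $\mathcal B$ of the larger top contains
$$
(u-u_0)\Psi',\qquad (s-s_0)\Psi',\qquad z\Psi' .
$$
Here $u_0$ is general, while $s_0$ is general for odd $N$ and zero for even $N$. By Proposition \ref{curves}, the corresponding curve is a nodal union of $X'$ and a line, on which $u$ is a nonzero constant or has degree one.

Approach it along an arc of general members of $\mathcal B$. The poles of $u$ tend to distinct smooth points. For odd $N$ so do the zeros. For even $N$ there is at most one branch point with $u=0$, which may tend to a node.

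Take the stable limit of $X$ marked by the branch points, and the admissible double covering of it. Any new component is a rational bridge carrying at most one marked point, so its covering has only rational components. The same holds over the line. Hence the Abelian part of the limit of $P$ is isogenous to the Prym variety of $\mu^2=u$ over $X'$. Now apply Lemma \ref{spec}.

For the gyrostat, the scaling in Section 2 shows that the property does not depend on $\gamma\ne0$. Let $\gamma\to0$. The limit curve has a single node at $o_s$, and the branch points tend to distinct smooth points. The same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was shown in Subsection 4.1. A top outside the list has $q\ge2$, $N\ge7$, and either $b\ge1$ or $r\ge2$. The moves of Lemma \ref{down} preserve the parity of $N$ and lower one of $b,q,r$ by one.

If $b\ge1$, first lower $r$ to 1. For odd $N$ we then reach $(5,2,1)$. For even $N$ we reach $(5,3,1)$ if $q\ge3$, and $(6,2,1)$ if $q=2$.

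If $b=0$, lower $r$ to 2. For odd $N$ we have $q\ge3$ and reach $(4,3,2)$. For even $N$ we have $q\ge4$ and reach $(4,4,2)$.

In each case Proposition \ref{five} shows that the very general $P$ is not of Jacobi type. The gyrostats with $p\ge5$ reduce to $\gamma=0$ by the last assertion of Lemma \ref{down}.
\end{proof}

\section*{Conclusion}
We have determined all the Kovalevskaya tops $(p,q,r)$ and gyrostats whose spectral curve can be traded for curves of separation. The shortcut of \cite{FGN} has an analog for the four-dimensional gyrostat. No analog exists from dimension five on, or for the four-dimensional top with $q\ge3$ in two or more fields.

As in \cite{FGN}, the positive results concern the curves and not the separating variables. For $p=3$ in the third case of the list we have only invoked their existence. The negative results exclude Jacobi inversion on curves of total genus $g$. They do not exclude quadratures with Prym differentials on a curve of larger genus, of the kind used in \cite{FMS}, or curves of separation on special levels of the integrals.

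\end{document}
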